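\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\tw}{\mathbf t}
\newcommand{\SL}{\operatorname{SL}_2(\Z)}
\DeclareMathOperator{\tr}{tr}
\setlist[enumerate,1]{label=(\roman*),leftmargin=2.3em}
\numberwithin{equation}{section}

\title[Effective finiteness of WP totally geodesic curves]{Effective finiteness and a characterization of Weil--Petersson totally geodesic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

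\begin{abstract}
Let $2g-2+n>0$. We prove that every closed algebraic Weil--Petersson totally geodesic curve in $\M_{g,n}$ parametrizes coverings of $\PP^1$, branched over four points, of degree at most $6(2g-2+n)$. This makes the finiteness theorem of Hu and Zuo effective, and the bound is attained in $\M_g$ for every $g\ge2$. We deduce it from a necessary and sufficient criterion for total geodesy, consisting of finitely many identities read off from a square-tiled surface.

The criterion also shows that these curves need not parametrize coverings of hyperbolic orbifolds. Counterexamples come from algebraic solutions of Painlev\'e~VI. They account for ten of the twenty-five such curves in $\M_{0,5}$.
\end{abstract}
\maketitle

\section{Introduction}

A curve in the moduli space $\M_{g,n}$ may be totally geodesic for the Teichm\"uller metric or for the Weil--Petersson (WP) metric. Curves of the first kind are abundant, since every square-tiled surface generates one. Curves of the second kind are scarce. The standard examples are the \textbf{orbifold loci}: fix an orbifold covering from the punctured surface to an orientable hyperbolic orbifold with one-dimensional Teichm\"uller space, and let the orbifold vary (cf.~\cite[\S6]{Ser}).

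Serv\'an showed that WP totally geodesic subvarieties are locally rigid \cite{Ser}. Hu and Zuo proved that each $\M_{g,n}$ contains finitely many WP totally geodesic curves, all generated by square-tiled surfaces \cite{HZ}. Hu, Li, Zhang and Zuo extended finiteness to higher dimension by reducing to the Teichm\"uller metric \cite{HLZZ}; see \cite{Jia,Con} for the classification in that range. For curves, the proof in \cite{HZ} argues by contradiction from a compactness theorem of Eskin--Mirzakhani--Mohammadi. It gives no bound, and it does not decide which square-tiled surfaces occur. We address both points.

Throughout, $\chi=2g-2+n>0$, and a \textbf{WP curve} is a closed irreducible algebraic WP totally geodesic curve $\mathcal C\subset\M_{g,n}$. By \cite[Corollary~5.4]{HZ}, its members $(X,P)$ are swept out by coverings $h:X\to\PP^1$ for which $h(P)$ and the branch values lie among four moving points. Write $\deg\mathcal C$ for the least possible degree of $h$.

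\begin{maintheorem}\label{thm:A}
\leavevmode
\begin{enumerate}
\item Every WP curve $\mathcal C\subset\M_{g,n}$ satisfies
\[
\deg\mathcal C\le 6(2g-2+n).
\]
If equality holds, then $n=0$ and $\mathcal C$ is an orbifold locus of signature $(0;2,2,2,3)$. Equality occurs in $\M_g$ for every $g\ge2$.
\item There is an absolute constant $C$ such that the number of WP curves in $\M_{g,n}$, and the sum of their Poincar\'e areas, are at most $(C\chi)^\chi$. For $n=0$, the sum of the areas is at least $(\chi/C)^\chi$.
\end{enumerate}
\end{maintheorem}

Theorem~\ref{thm:A} rests on an exact description of WP curves, for which we need some terminology.

Let $S=(X,P,q)$, where $0\ne q\in Q(X):=H^0(X,K_X^2(P))$, and put $\Sigma=Z(q)\cup P$. We call $S$ \textbf{balanced} if it is tiled by unit squares, $\Sigma$ consists of vertices, and all horizontal cylinders have height one on every surface of the finite orbit $\SL\cdot S$. Here cylinders are maximal in $X\setminus\Sigma$. The \textbf{weight} of a vertex is
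\[
s(v)=\begin{cases}2,&v\in P,\\ 2\cos(\pi/m),&v\notin P\text{ has cone angle }m\pi.\end{cases}
\]
Thus $s(v)>0$ exactly on $\Sigma$. A \textbf{face} is a boundary circle of a horizontal cylinder, and $\bar F$ denotes the face opposite to $F$ in its cylinder.

Let $o$ be an interior point of a horizontal edge, with the face $F$ above it and $F'$ below it. For $0<z<1$ put
\[
A^\pm=\sum s(v)\,z^{d(o,v)}.
\]
The sum runs over the vertices met when one travels forever along $F$, to the right for $A^+$ and to the left for $A^-$, and $d(o,v)$ is the distance travelled. Define $B^\pm$ in the same way along $F'$. We call $S$ \textbf{reversible} if there are positive functions $\gamma_F(z)$ and $f(z)$ such that
\begin{gather}
\gamma_F\gamma_{F'}=1+A^+B^-,\qquad
\frac{\gamma_F}{\gamma_{F'}}=\frac{A^+}{B^+}=\frac{A^-}{B^-}
\qquad\text{for every edge},\label{eq:edge}\\
(\gamma_F\gamma_{\bar F})^2=f\qquad\text{for every cylinder}.\label{eq:cyl}
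\end{gather}
Condition \eqref{eq:edge} forces
\begin{equation}\label{eq:gamma}
\gamma_F^2=A^+/B^++A^+A^-,
\end{equation}
a rational function of $z$ with value $1$ at $z=0$. So reversibility amounts to finitely many identities between explicit rational functions.

\begin{maintheorem}\label{thm:B}
For a closed irreducible algebraic curve $\mathcal C\subset\M_{g,n}$, the following are equivalent:
\begin{enumerate}
\item $\mathcal C$ is WP totally geodesic.
\item $\mathcal C$ is the Teichm\"uller curve of a balanced surface $S$ such that every surface in $\SL\cdot S$ is reversible.
\end{enumerate}
\end{maintheorem}

We shall see that such an $S$ has at most $3\sqrt2\,\chi$ squares. Hence a finite computation lists all WP curves in any given $\M_{g,n}$.

The simplest conceivable classification would say that every WP curve is an orbifold locus. This is false.

\begin{maintheorem}\label{thm:C}
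There are exactly $25$ WP curves in $\M_{0,5}$. Fifteen are the fixed curves of the double transpositions of the marked points. The other ten are obtained by relabeling
\[
\bigl\{(\PP^1;u_1,u_2,u_3,2,-2):\ u_1^3-3u_1=u_2^3-3u_2=u_3^3-3u_3\bigr\},
\]
and they are not orbifold loci.
\end{maintheorem}

Section~\ref{sec:ex} contains further examples. We do not obtain a closed list valid for all $(g,n)$. In particular, we do not know whether every WP curve in $\M_g$ is an orbifold locus, nor the best constant in Theorem~\ref{thm:A}(i) when $n\ge1$.

Our hyperbolic models use Thurston's shear coordinates \cite{Th}; see \cite{CF} for the general correspondence between flat and sheared surfaces, and \cite{CS} for the weights $2\cos(\pi/m)$. Writing their holonomy as a product over separatrices is the non-abelianization of Gaiotto--Moore--Neitzke \cite{GMN}. It was developed for periodic directions by Hollands--Neitzke \cite{HN} and for compact flat surfaces by Fenyes \cite{Fen}; see also \cite{HM} on wall-crossing. We prove the statements of this kind that we need.

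In Section~\ref{sec:twist} we show that a WP curve is invariant under Fenchel--Nielsen twists along its cylinders. Sections~\ref{sec:nec} and~\ref{sec:suf} prove the two implications of Theorem~\ref{thm:B}. In Section~\ref{sec:cubic}, a cubic relation between length functions yields a lower bound for the mean weight. Section~\ref{sec:ex} proves Theorem~\ref{thm:C}, and Section~\ref{sec:deg} proves Theorem~\ref{thm:A}.

\section{Twist invariance at a cusp}\label{sec:twist}

Let $\T=\T_{g,n}$, and let $\pi:\mathcal P\to\T$ be the holomorphic affine bundle of projective structures with cusps at $P$. Its fibers are modeled on $Q(X)$. Holonomy is a local biholomorphism from $\mathcal P$ to the variety of characters with parabolic peripheral classes \cite{Luo}. The Fuchsian section $\sigma$ is real analytic and totally real, and
\begin{equation}\label{eq:dbar}
\bar\partial\sigma(v)=c\,v^\flat ,
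\end{equation}
where $v^\flat\in Q(X)$ is the WP dual of $v$ and $c\neq0$ is a constant \cite{ZT,Mc00}. Since the metric is K\"ahler, a complex curve $N\subset\T$ is totally geodesic if and only if $(TN)^\flat$ is a holomorphic subbundle.

For a balanced surface $S$, let $\D\subset\T$ be its Teichm\"uller disk. The point $\tau\in\mathbb H\simeq\D$ carries the differential $q_\tau=(dx+\tau\,dy)^2$. We take the following from \cite[Theorem~B, \S3.2 and Lemmas~5.1--5.3]{HZ}.

\begin{proposition}[Hu--Zuo]\label{prop:HZ}
Every WP curve is generated by a balanced surface, and $(T\D)^\flat$ is spanned by $q_\tau$.
\end{proposition}

The saddle connections of a balanced surface generate $\Z^2$. Otherwise all heights in some direction would be divisible by a prime.

Let $\alpha_i$ be the horizontal core curves, $L_i$ their flat lengths, and $\ell_i$ their hyperbolic lengths. Write $\alpha=\bigcup\alpha_i$, and let $\beta$ be the union of the vertical core curves. Let $E^t_\alpha$ be the right twist by $t$ along every $\alpha_i$, with generator $\tw_\alpha=\sum\tw_{\alpha_i}$.

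Fix a sufficiently divisible integer $M$, and put $\zeta=e^{2\pi i\tau/M}$ and $m_i=M/L_i$. The surfaces in $\D$ are plumbings $x_iy_i=\zeta^{m_i}$ of a stable curve. Let $\mathcal Q$ be the bundle of stable quadratic differentials, and let $a_i$ be the coefficient of $(dx_i/x_i)^2$ at the $i$th node. Both $q_\tau\in\mathcal Q$ and $\zeta\partial_\zeta\in\mathcal Q^*$ extend over $\zeta=0$. There $a_i(q)=-L_i^2/4\pi^2$, and $\zeta\partial_\zeta$ is a nonzero multiple of $\sum m_ia_i$.

The bundle $\mathcal P$ extends over stable curves as an affine bundle under $\mathcal Q$. To see this, use logarithms of local coordinates as reference charts at the nodes and marked points. The Schwarzians of the transition maps form a cocycle in the sheaf of stable quadratic differentials, whose $H^1$ vanishes.

\begin{lemma}\label{lem:twist}
Suppose that $\D$ is WP totally geodesic.
\begin{enumerate}
\item On $\D$ we have $\ell_i=L_i\ell$ for a single function $\ell$.
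\item There is $\varepsilon>0$ such that every loop $\delta$ disjoint from $\alpha$ satisfies $\tr^2\delta=H_\delta(\ell^2)$ on $\D\cap\{\ell<\varepsilon\}$, with $H_\delta$ holomorphic on the disk of radius $\varepsilon^2$.
\item $\D$ is invariant under $E^t_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{A complex surface through the Fuchsian section.}
As $\zeta\to0$, the hyperbolic metrics converge smoothly away from the nodes and punctures, and $\ell:=\ell_1/L_1\asymp1/\log(1/|\zeta|)$ \cite{W90}. So $\sigma$ extends continuously over $\zeta=0$. By \eqref{eq:dbar} and Proposition~\ref{prop:HZ}, $\sigma$ is holomorphic modulo $\C q$ for $\zeta\ne0$, hence also at $0$. Therefore $Z=\{\sigma(\zeta)+tq\}$ is a complex surface.

Near $\sigma(0)$, define holomorphic functions $\Lambda_i$, vanishing at $\sigma(0)$, by $\tr^2\alpha_i=2+2\cosh\sqrt{\Lambda_i}$. The local exponents at the node give
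\[
\Lambda_i(\sigma(0)+\phi)=8\pi^2a_i(\phi).
\]
Hence $\lambda=\Lambda_1/L_1^2$ and $\zeta$ are coordinates on $Z$ near $\sigma(0)$, and $\lambda=\ell^2$ along $\sigma$.

\emph{A reality principle.}
We claim that a holomorphic function $H=\sum H_k(\lambda)\zeta^k$ that is real along $\sigma$ does not depend on $\zeta$. Along $\sigma$, $|\zeta|$ is smaller than every power of $\ell$, so $H_0$ has real Taylor coefficients. If $H_k$ is the first nonzero term with $k\ge1$, then
\[
H-H_0=c\,\ell^{2j}\zeta^k(1+o(1)),\qquad c\ne0.
\]
This cannot be real for all arguments of $\zeta$, which proves the claim.

Applying the claim to $\Lambda_i$ and evaluating at $\zeta=0$ gives $\Lambda_i=L_i^2\lambda$. Then (i) follows by analyticity. Applying it to $\tr^2\delta$ gives (ii), because small $\ell$ forces small extremal length of $\alpha_1$, and hence small $|\zeta|$.

\emph{The twist direction.}
By (ii), near the cusp a nonzero vector of $T\D$ killed by $d\ell$ does not deform the complement of $\alpha$. So it has the form $\sum c_i\tw_{\alpha_i}$ with $c_i\in\R$.

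Let $V_i\in\mathcal Q^*$ be the derivative of $\Lambda_i$ along the fibers of $\mathcal P$. At $\zeta=0$ the $V_i=8\pi^2a_i$ are independent. Choose a subbundle of $\mathcal Q$ on which they form a dual basis, and write $\zeta\partial_\zeta=\sum b_iV_i$ on it. The $b_i$ are holomorphic on $Z$, and $b_i/b_1=m_i/m_1$ at $\zeta=0$.

At a Fuchsian point, $V_i$ is a universal multiple of $\ell_i\tw_{\alpha_i}$. Indeed, the variation of complex length in the direction $\phi$, and the pairing of $\phi$ with $\tw_{\alpha_i}$, are both universal multiples of $\int_{\alpha_i}\phi(\dot\alpha_i,\dot\alpha_i)\,ds$; cf.~\cite{W82}. Thus $(b_i\ell_i)$ is proportional to $(c_i)$, and $b_i/b_1$ is real along $\sigma$. By the claim it equals $m_i/m_1$. Since $m_i\ell_i=M\ell$, the $c_i$ are all equal. So $\tw_\alpha$ is tangent to $\D$ near the cusp, and by analyticity everywhere.
\end{proof}

\section{Regular polygons and reversibility}\label{sec:nec}

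\subsection{Two hyperbolic models}
Put
\[
D(t)=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
U(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad
\bar U(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix},\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
We let $\operatorname{PSL}_2(\R)$ act on the right on unit tangent vectors of the hyperbolic plane. Here $D(t)$ is the geodesic flow and $J$ reverses a vector. The matrices $U(a)$ and $\bar U(a)$ slide a vector to its left by $a$, along the horocycles centered at its forward and backward endpoints respectively.

Let $S$ be balanced and let $z=e^{-\ell}$ with $\ell>0$. To $v\in\Sigma$ attach a regular ideal polygon with one side for each horizontal prong at $v$. If $v\in P$, the polygon has a cusp at its center. Midpoints of adjacent sides are joined by a horocyclic arc of length $s(v)$. Indeed, that length is $2\tanh r$, where the inradius $r$ of a regular ideal $m$-gon satisfies $\cosh r=1/\sin(\pi/m)$, and the cusped case is $m=\infty$.

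Let $e$ be a horizontal saddle connection of length $|e|$, running to the right from $v$ to $v'$. Glue the two corresponding sides along an oriented geodesic $\lambda_e$, with the midpoint for $v'$ at distance $\ell|e|$ ahead of the midpoint for $v$. In the \textbf{positive model} the polygon of $v$ lies to the left of $\lambda_e$, and in the \textbf{negative model} it lies to the right. By linear interpolation, each point $o\in e$ determines a unit vector tangent to $\lambda_e$.

The completion has one boundary geodesic for each face. A horocycle from the vector at $o$ to this geodesic crosses spikes of widths $s(v)z^{d(o,v)}$. In the positive model, their total is $A^-$ for the upper face and $B^+$ for the lower face. In the negative model it is $A^+$ and $B^-$. These horocycles parametrize each boundary geodesic by its face, with speed $\ell$.

Glue the two geodesics belonging to a cylinder $C$, placing each top point at distance $k_C$ ahead of the bottom point below it. We obtain points $Y^\pm(\ell,(k_C))\in\T$. Their holonomy along a path is the ordered product of the following matrices:
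\begin{equation}\label{eq:rule}
\begin{array}{ll}
D(\ell x+k_Cy)&\text{for a displacement $(x,y)$ inside $C$},\\
\bar U(B^+)\,U(A^-)&\text{for crossing an edge upward in $Y^+$},\\
U(B^-)\,\bar U(A^+)&\text{for crossing an edge upward in $Y^-$}.
\end{array}
\end{equation}
A loop that returns with its flat chart reversed receives a final factor $J$. We write $Y^\pm(\ell,k)$ when all $k_C$ equal $k$. The twist $E^t_\alpha$ adds $t$ to every $k_C$.

Multiplying out shows that \eqref{eq:edge} is equivalent to
\begin{equation}\label{eq:matrix}
D(2\log\gamma_{F'})\,\bar U(B^+)U(A^-)\,D(2\log\gamma_F)=U(B^-)\bar U(A^+).
\end{equation}
When it holds,
\begin{equation}\label{eq:wall}
Y^-(\ell,(k_C))=Y^+(\ell,(k_C+\log f_C)),\qquad f_C:=(\gamma_F\gamma_{\bar F})^2 .
\end{equation}

Under analytic continuation, $\ell\mapsto-\ell$ sends $A^\pm$ to $-A^\mp$ and $B^\pm$ to $-B^\mp$. Conjugating \eqref{eq:rule} by $J$ therefore gives an equality of characters
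\begin{equation}\label{eq:sym}
Y^+(-\ell,-k)=Y^-(\ell,k).
\end{equation}

Finally, let $\bar s_F>0$ be the mean weight of the vertices along $F$. Then $\ell A^\pm\to\bar s_F$ as $\ell\to0$. If $S$ is reversible, \eqref{eq:cyl} and \eqref{eq:gamma} show that
\begin{equation}\label{eq:mu}
\mu(S):=\bar s_F\,\bar s_{\bar F}=\lim_{\ell\to0}\ell^2\sqrt f
\end{equation}
is the same for all cylinders.

\subsection{Necessity of the identities}

\begin{proof}[Proof of Theorem~\ref{thm:B}, (i)$\Rightarrow$(ii)]
Take $S$ from Proposition~\ref{prop:HZ}. Any surface in its orbit would serve equally well, so it suffices to show that $S$ is reversible. Fix $Y\in\D$ with $\ell(Y)=\ell_0<\varepsilon$. Lemma~\ref{lem:twist}(iii) also applies to $\beta$, so
\[
Y_{T,t}:=E^t_\beta E^T_\alpha Y\in\D .
\]
We keep $t$ small and let $T\to+\infty$.

\emph{Shearing the pieces.}
Let $R$ be a component of $Y\setminus\alpha$. Spin the arcs dual to the horizontal saddle connections around $\partial R$, in the same sense as in the positive model. The resulting geodesics $\lambda_e$ cut $R$ into ideal polygons indexed by points of $\Sigma$.

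Keep the universal cover of $R$ fixed. Exactly $|e|$ lifts of $\beta$ cross a given lift of $e$. Their endpoints lie beyond the two boundary geodesics adjacent to $e$, and $E^T_\alpha$ pushes them to the endpoints of $\lambda_e$. The twist $E^t_\beta$ multiplies the holonomy of a given loop by translations along finitely many lifts of $\beta$.

Hence the holonomy of $Y_{T,t}$ on $\pi_1R$ converges to that of the surface $R_\ell$, $\ell=\ell_0-t$, obtained from $R$ by a right shear of $t|e|$ along each $\lambda_e$. Its boundary lengths are $L_i\ell$. By Lemma~\ref{lem:twist}(ii), each function $\ell\mapsto\tr^2\delta(R_\ell)$, which is entire, is even.

\emph{Regularity of the polygons.}
Choose a base point on each side of each polygon, so that the two base points on $\lambda_e$ are at signed distance $\ell|e|$ in $R_\ell$. The horizontal critical graph lifts to a tree, in which marked points have infinite valence. For a closed non-backtracking path $e_1\cdots e_r$, the holonomy is
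\[
\prod_j D(\ell|e_j|)\,V(e_j,e_{j+1}).
\]
The turn matrix $V(e,e')$ passes between the base vectors on two sides of one polygon. It does not depend on $\ell$. Its diagonal entries may be taken positive, because the two sides are disjoint and oriented in parallel.

The extreme coefficients of the trace, as a Laurent polynomial in $e^{\ell/2}$, are $\prod V_{11}$ and $\prod V_{22}$. By evenness, $\theta=\log(V_{11}/V_{22})$ sums to zero along every such path. Any oriented edge can be followed by any other along some non-backtracking path, since all valences in the tree are at least three. So $\theta(e,e')=\psi(e')-\psi(e)$ for a function $\psi$ on oriented edges.

Reversing a turn transposes $V$. Hence $\psi(e)+\psi(\bar e)$ is constant, and we may take $\psi$ odd. Moving both base points on $\lambda_e$ by $-\psi(e)$ now makes $V_{11}=V_{22}$ for every turn.

For adjacent sides $V$ is triangular, hence now unipotent, so their base points lie on a common horocycle. For three consecutive sides, the turn from the first to the third has the form
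\[
U(a)JU(b)=\begin{pmatrix}a&ab-1\\1&b\end{pmatrix},
\]
so $a=b$. Thus all horocyclic arcs of a polygon have the same length. The polygon is then regular, and the base points are its midpoints.

We have shown that every point of $\D$ with $\ell<\varepsilon$ is a positive model. Letting $T\to-\infty$ shows that it is also a negative model:
\[
Y=Y^+(\ell_0,(k_C^+))=Y^-(\ell_0,(k_C^-)).
\]
The two parametrizations of each boundary geodesic differ by a translation. This is \eqref{eq:matrix}. So \eqref{eq:edge} holds for $z$ near $1$, and by \eqref{eq:gamma} for all $z$.

\emph{The twist parameters.}
Take a unit square in a lift of $C$. Its two left corners determine vectors on the geodesics $\lambda_e$ and $\lambda_{e'}$ of its bottom and top edges. In $E^T_\alpha Y$ their relative position is $U(a)D(k^+_C+T)\bar U(b)$, where $a,b$ depend only on $\ell_0$.

Normalize $E^t_\beta$ to be the identity on the complementary region of the lifts of $\beta$ that contains the left side of the square. In the limit computed above, each of the two vectors is then unmoved relative to its own piece. So their relative position in $Y_{T,t}$ is
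\[
g_1\,U(a)D(k^+_C+T)\bar U(b)\,g_2,\qquad g_1,g_2\to1 .
\]
Comparing entries, the twist parameter of $Y_{T,t}$ at $C$ is $k_C^++T+o(1)$. Therefore
\[
Y^+(\ell_0-t,(k_C^+))=\lim_{T\to\infty}E^{-T}_\alpha Y_{T,t}\in\D .
\]
These points and their $E_\alpha$-translates fill a neighborhood of $Y$ in $\D$. So the differences $k^+_C-k^+_{C'}$ are locally constant on $\D$, and likewise the differences $k^-_C-k^-_{C'}$. By \eqref{eq:wall}, the rational function $f_C/f_{C'}$ is constant. Its value at $z=0$ is $1$, which proves \eqref{eq:cyl}.
\end{proof}

\section{From reversibility to total geodesy}\label{sec:suf}

In this section and the next, $S$ satisfies Theorem~\ref{thm:B}(ii). We first show that the models in all rational directions form a single real surface $N\subset\T$. A maximum principle then shows that $N$ is complex and totally geodesic.

\subsection{Independence of the direction}
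Regard $(\ell,k)$ as the linear form $c=\ell x+ky$. For each primitive $u\in\Z^2$, the same construction in direction $u$ gives a function $f_u$ and models $Y_u^\pm(c)$, defined when $\ell_u:=c(u)>0$. By \eqref{eq:wall},
\begin{equation}\label{eq:wallu}
Y_u^-(c)=Y_u^+\bigl(c+\log f_u(e^{-c(u)})\,\det(u,\cdot)\bigr).
\end{equation}
Both models sweep out the same properly embedded real-analytic plane $N_u\subset\T$.

Let $\nu$ be the number of squares. Multiplying \eqref{eq:edge} over the $\nu$ horizontal edges gives
\begin{equation}\label{eq:prod}
f^{\nu/2}=\prod(1+A^+B^-).
\end{equation}
In particular, $0\le\log f_u(z)\le8z/(1-z)^2$ for every $u$.

\begin{lemma}\label{lem:common}
The plane $N=N_u$ does not depend on $u$.
\end{lemma}

\begin{proof}
The Farey graph is connected, so it suffices to compare $(1,0)$ and $(0,1)$. Fix a polygonal loop $\delta$ in $X\setminus\Sigma$ transverse to all directions of the closed first quadrant, and develop it in the plane from the origin. Let $c$ range over a compact set of forms with $c(r)\ge|r|$ on that quadrant.

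\emph{A product over rays.}
From every point of $\Sigma$ draw the rays in the directions $\pm u$. Tilt them infinitesimally, counterclockwise for $Y_u^+$ and clockwise for $Y_u^-$. The terms of the series in \eqref{eq:rule} correspond, in the correct order, to the crossings of $\delta$ with these rays.

Move all diagonal factors to the end of the product. A crossing with a ray from $v$, whose developed position is $\hat v$, then contributes
\[
U\bigl(\pm s(v)e^{c(\hat v)}\bigr)\qquad\text{or}\qquad\bar U\bigl(\pm s(v)e^{-c(\hat v)}\bigr),
\]
according as the ray points along $u$ or $-u$. The sign is that of the crossing. Neither these matrices nor the final factor depend on $u$.

Uniformly in $u$, there are $O(1)$ crossings at distance between $r$ and $r+1$ from their sources, and each contributes $1+O(e^{-r})$. So discarding the factors with $|\hat v|>R$ changes the trace by $O(e^{-R})$.

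\emph{Rotating the direction.}
For large $R$, list the primitive vectors of length at most $2R$ in the quadrant counterclockwise, as $u_0=(1,0),\dots,u_p=(0,1)$. While the direction turns from $u_j$ to $u_{j+1}$, no retained ray meets $\Sigma$ before its crossing, and no two crossings with different sources collide. Passing a corner of $\delta$ at most creates or cancels two adjacent inverse factors.

Passing the base point moves a factor from one end of the product to the other. This preserves the trace, unless the factor crosses the threshold $|\hat v|=R$, in which case the error is $O(e^{-R})$. In total there are $O(R^2)$ such events, and $p=O(R^2)$.

Choose $c_0$ with $c_0(r)\ge K|r|$ on the quadrant, and define $c_j$ by $Y^-_{u_j}(c_{j-1})=Y^+_{u_j}(c_j)$. If $K$ is large, \eqref{eq:wallu} and the bound on $\log f_u$ keep every $c_j$ within distance $1$ of $c_0$. Thus the traces of $\delta$ on $Y^+_{u_0}(c_0)$ and $Y^-_{u_p}(c_{p-1})$ differ by $O(R^2e^{-R})$.

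Let $R\to\infty$ along a sequence for which $c_{p-1}$ converges. Since $\delta$ was arbitrary, $Y^+_{(1,0)}(c_0)\in N_{(0,1)}$. The two analytic planes share an open set, so they coincide.
\end{proof}

It follows that $N$ is invariant under the twist flow in each direction $u$, whose generator we denote by $\tw_u$. It is also invariant under the affine group of $S$. Let $\Gamma$ be any torsion-free subgroup of finite index in that group.

For small $\varepsilon$, the collar lemma shows that the sets $\{\ell_u\le\varepsilon\}$ project to disjoint annular ends of $N/\Gamma$, one for each cusp of $\D/\Gamma$. Their boundary loops sum to zero in $H_1(\Gamma;\Z/2)$, since they do so on $\D/\Gamma$. Hence $N/\Gamma$ has no other ends.

\subsection{Grafting and plumbing}
For $w=k+ib$ with $b\ge0$, let $G(\ell,w)\in\mathcal P$ be the grafting of $Y^+(\ell,k)$ along $\alpha$ with weight $b$; see \cite{Mc98}. Its holonomy is \eqref{eq:rule} with $w$ in place of $k$. So $G$ extends holomorphically to a neighborhood of its domain in $\C^2$.

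Near $b=0$, the map $G$ parametrizes the complexification $N^\C\subset\mathcal P$ of $\sigma(N)$. Define $G_u$ similarly in each direction. The holomorphic bivector
\[
\Pi=\partial_\ell G\wedge\partial_wG
\]
on $N^\C$ is independent of the direction and is $\Gamma$-invariant. Indeed, by twist--length duality \cite{W82}, the WP form on $N$ is a universal multiple of $\nu\,d\ell\wedge dk$.

\begin{lemma}\label{lem:plumb}
Put
\[
\eta=\exp\Bigl(\frac{2\pi i}{M\ell}\bigl(w+\pi i+\log(\ell^2/\mu)\bigr)\Bigr).
\]
Modulo Dehn twists, $G(\ell,w)=\Psi(\ell,\eta)$ for small $\eta$, where $\Psi$ is a holomorphic map from a neighborhood of $[0,\infty)\times\{0\}$ in $\C^2$ to the extension of $\mathcal P$ over stable curves. The $i$th plumbing parameter of $\Psi$ is $\eta^{m_i}$ times a unit, and $\partial_\ell\Psi(0,0)=0$.
\end{lemma}

\begin{proof}
The gluing maps of the polygons are holomorphic in $\ell$, and at $\ell=0$ they produce complete surfaces with cusps. So compact cores of the pieces carry projective structures that depend holomorphically on $\ell$ near $[0,\infty)$.

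Choose a half-plane coordinate $\omega$ in which a lift of $\alpha_i$ runs from $0$ to $\infty$, and a chosen point of the bottom face lies at $i$. The adjacent geodesics $\lambda_e$ and $\lambda_{e'}$, below and above that point, are $(A^-,\infty)$ and $(0,-e^k/B^+)$. On the lower and upper pieces use the coordinates
\[
\omega_-=\frac1\ell\log\frac{\omega}{A^-},\qquad
\omega_+=\frac1\ell\log\frac{-e^k}{B^+\omega}.
\]
In the coordinate $\omega'=\omega-A^-$ attached to $\lambda_e$, we have $\omega_-=\ell^{-1}\log(1+\omega'/A^-)$. This is holomorphic at $\ell=0$, with value $\omega'/\bar s_F$. The same holds for $\omega_+$.

Use $\exp(2\pi i\omega_\pm/L_i)$ as coordinates on the two branches of the $i$th node. Twisting and grafting impose the relation
\[
\omega_-+\omega_+=\frac{w+\pi i-\log(A^-B^+)}{\ell}.
\]
By \eqref{eq:mu}, $\ell^{-1}\log(\ell^2A^-B^+/\mu)$ is holomorphic at $\ell=0$. This gives $\Psi$ and its plumbing parameters.

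By \eqref{eq:wall} and \eqref{eq:sym}, the characters of the pieces are even in $\ell$. Holonomy determines a projective structure locally, so $\Psi(\ell,0)$ is even too.
\end{proof}

\subsection{A maximum principle}

\begin{lemma}\label{lem:max}
Let $\Phi\ge0$ be a smooth $\Gamma$-invariant function on $N^\C$ near $\sigma(N)$. Suppose that for every $u$:
\begin{enumerate}
\item each function $w\mapsto\Phi(G_u(\ell,w))$ continues to a bounded smooth subharmonic function on $\{b\ge0\}$;
\item $\Phi\circ\sigma\to0$ as $\ell_u\to0$.
\end{enumerate}
Then $\Phi\circ\sigma=0$ on $N$.
\end{lemma}

\begin{proof}
Otherwise $\Phi\circ\sigma$ attains a positive maximum at some $Y\in N$. By (i), the linear form $\varphi(v)=d\Phi(i\,d\sigma(v))$ on $T_YN$ satisfies $\varphi(\tw_u)\le0$ for every $u$. We show that equality holds. We may assume $\tw_u=\tw_\alpha$.

For $r\in\R$, let $\tw(r)$ be the earthquake vector of the foliation in direction $(r,1)$. For rational $r$ it is a positive multiple of some $\tw_{u'}$. By continuity, $\tw(r)\in T_YN$ and $\varphi(\tw(r))\le0$ for all $r$.

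For $r\in M\Z$ this foliation is the image of $\beta$ under a horizontal multitwist. By duality, $-\nu\,d\ell(\tw(r))$ is then the derivative of the length of $\beta$ along the twist path $E^T_\alpha Y$, at $T=\pm r\ell$. That length is convex and proper in $T$, so $d\ell(\tw(r))$ takes both signs. Hence it vanishes for some real $r$, and then $\tw(r)=c\,\tw_\alpha$.

The length differentials of projectively distinct measured laminations are nonzero and are never positively proportional \cite[Theorem~5.1]{Th}. So $c<0$, and $\varphi(\tw_\alpha)=0$.

By Hopf's lemma, $\Phi$ is constant on each half-plane through $Y$. The set of maxima is therefore invariant under all twist flows. The vectors $\tw_u$ span $T_YN$, so this set is open as well as closed. This contradicts (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}, (ii)$\Rightarrow$(i)]
\emph{The plane $N$ is complex.}
Take $\Phi=\|\pi_*\Pi\|^2_{\mathrm{WP}}$. It is subharmonic on the half-planes, because the WP metric has negative curvature \cite{W86}. By Lemma~\ref{lem:plumb},
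\begin{equation}\label{eq:Pi}
\Pi=\frac{2\pi i}{M\ell}\,\partial_\ell\Psi\wedge\eta\,\partial_\eta\Psi .
\end{equation}
Masur's estimates \cite{Mas} say that logarithmic vector fields along the boundary have bounded WP norm, and that $t\partial_t$ has norm $O(|\log|t||^{-3/2})$ for a plumbing parameter $t$. Since $\log|\eta|=-2\pi(b+\pi)/(M\ell)$, we get
\[
\|\pi_*\Pi\|_{\mathrm{WP}}=O\bigl(\ell^{1/2}(b+\pi)^{-3/2}\bigr)
\]
for bounded $\ell$. Lemma~\ref{lem:max} gives $\pi_*\Pi=0$ on $N$. So $N$ is a complex curve. By analytic continuation, every $\pi\circ G_u$ takes values in $N$.

\emph{The plane $N$ is the Teichm\"uller disk.}
The holomorphic maps $w\mapsto\pi G_u(\ell,w)$ carry translations to multitwists. So the ends of $N/\Gamma$ are punctures.

By the Schwarz lemma, the Poincar\'e translation length on $N$ of a pseudo-Anosov element of $\Gamma$ is at least its Teichm\"uller translation length, which is its translation length on $\D$. The marked length spectrum of a finite-area hyperbolic surface cannot dominate a different one \cite[Theorem~3.1]{Th}. Hence the lengths agree, and the axis in $N$ is the Teichm\"uller axis. The complex curves $N$ and $\D$ share this axis, so $N=\D$.

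\emph{The dual line is holomorphic.}
Contracting $\Pi$ with $d\tau$ gives a nonzero vertical tangent vector $\xi\in Q(X)$ of $N^\C$. Let $p\in S$ have rational coordinates and not be a vertex. It defines a holomorphic section of the universal curve over $\D$. Shrink $\Gamma$ and enlarge $M$ so that $\Gamma$ and the multitwists fix $p$. Since $q_\tau/d\tau$ is invariant,
\[
F_p=(\xi/q_\tau)(p)
\]
is a $\Gamma$-invariant holomorphic function on $N^\C$. It continues along all the half-planes.

Comparing plumbing parameters shows that $\zeta\circ\Psi$ is $\eta$ times a unit. By \eqref{eq:Pi}, $\ell\xi$ is therefore a holomorphic section of $\mathcal Q$ in $(\ell,\eta)$, and it vanishes at $(0,0)$. As $\zeta\to0$, the point $p$ tends to a node or to an unmarked regular point of $q$. So $\ell F_p$ is also holomorphic in $(\ell,\eta)$ and vanishes at $(0,0)$.

It follows that $F_p$ is bounded on each half-plane. On $N$, $\eta$ is exponentially small in $1/\ell$, so $F_p$ has a limit $c_j$ at each of the finitely many cusps. Lemma~\ref{lem:max}, applied to $\prod_j|F_p-c_j|^2$, shows that $F_p$ is constant.

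Locally, finitely many such evaluations determine a quadratic differential. Hence $\xi\circ\sigma$ is holomorphic along $N$. For $v\in TN$, the vector $\bar\partial\sigma(v)$ is vertical and tangent to $N^\C$. By \eqref{eq:dbar}, $\xi\circ\sigma$ spans $(TN)^\flat$. Thus $\D=N$ is WP totally geodesic.
\end{proof}

\section{The cubic relation and integrality}\label{sec:cubic}

Put $\omega_u=f_u'(0)$. By \eqref{eq:prod}, $\omega_u/2$ is the mean of $s(v)s(v')$ over the $\nu$ segments $vv'$ that join vertices and have holonomy $\pm u$.

\begin{lemma}\label{lem:cubic}
The number $\omega_u$ depends only on $u$ modulo $2$.
\end{lemma}

\begin{proof}
Consider the functions $x_u=2\cosh\ell_u$ on $N$. Write $x=x_{(1,0)}=z+1/z$, $x_j=x_{(j,1)}$ and $y=e^k$. By \eqref{eq:rule}, all squared traces on $Y^+(\ell,k)$ lie in $\C(z)[y^{\pm1}]$. By \eqref{eq:wall} and \eqref{eq:sym}, they are invariant under $\iota:(z,y)\mapsto(1/z,f/y)$.

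\emph{The field of traces.}
Suppose that two general complex parameters $(z,y)$ and $(z',y')$ give the same character. After applying $\iota$ if necessary, $z^{L_i}=z'^{L_i}$ for all $i$. A conjugacy then matches the labeled fixed points of all core curves. So it matches the vertices of the polygons, and the frames at the midpoints of their sides.

The relative positions of these frames determine $z^{|e|}$ for each horizontal saddle connection, and $yz^{-j}$ for each saddle connection with holonomy $(j,1)$. These saddle connections contain a triangulation, so they generate $\Z^2$. Hence $(z,y)=(z',y')$.

Thus $x$ lies in the field generated by the squared traces. The same argument applies to every $x_u$. In particular, $x_j$ is an $\iota$-invariant element of $\C(z,y)$.

\emph{The relation.}
For a core curve with holonomy $L\cdot(j,1)$, the squared trace is a monic polynomial of degree $L$ in $x_j$. By \eqref{eq:rule}, its extreme terms in $y$ are $(yz^{-j})^L$ and $(fz^j/y)^L$. Since $\C(z)[y^{\pm1}]$ is integrally closed,
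\[
x_j=yz^{-j}+c_j+fz^j/y,
\]
and $c_j,f\in\C(x)$ by $\iota$-invariance. Eliminating $y$ gives
\begin{equation}\label{eq:conic}
(x_0-c_0)^2+(x_1-c_1)^2-x(x_0-c_0)(x_1-c_1)+(x^2-4)f=0.
\end{equation}
So the irreducible polynomial relating $x,x_0,x_1$ has total degree two in $(x_0,x_1)$, with quadratic part $p(x)(x_0^2+x_1^2-xx_0x_1)$. An element of $\SL$ permutes the three directions cyclically, so the same holds for each pair of variables. The relation must therefore be
\[
x^2+x_0^2+x_1^2-xx_0x_1+ax+a_0x_0+a_1x_1+b=0
\]
with constant coefficients. Comparison with \eqref{eq:conic} gives
\[
c_0=\frac{a_1x+2a_0}{x^2-4},\qquad f=1+az+O(z^2).
\]
Thus $a=\omega_{(1,0)}$, and by symmetry $a_j=\omega_{(j,1)}$.

Computing $c_0$ from the triple $(x,x_{-1},x_0)$ instead gives $\omega_{(-1,1)}=\omega_{(1,1)}$. Hence $\omega_{v+u}=\omega_{v-u}$ for every basis $u,v$. Up to sign, these moves connect all primitive vectors in a class modulo $2$.
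\end{proof}

Let $K$ be the number field generated by the weights.

\begin{lemma}\label{lem:mu}
Some $S'\in\SL\cdot S$ has $\mu(S')\ge1/2$. If every $f_u$ is a square in $K(z)$, then some $S'$ has $\mu(S')\ge1$.
\end{lemma}

\begin{proof}
The ring $\mathcal O_K[[z]]$ is integrally closed, so \eqref{eq:prod} shows that it contains $f_u$. Thus $\omega_u$ is an algebraic integer. Each weight is at least the absolute value of each of its conjugates, and hence so is $\omega_u$. Taking the norm gives $\omega_u=0$ or $\omega_u\ge1$. If $f_u$ is a square, the same argument for $\sqrt{f_u}$ gives $\omega_u=0$ or $\omega_u\ge2$.

As $j$ varies, the segments with holonomy $(j,1)$ join each bottom vertex of a horizontal cylinder to each top vertex equally often. Averaging over $j$ and using Lemma~\ref{lem:cubic}, we obtain
\[
\mu(S)=\tfrac14\bigl(\omega_{(0,1)}+\omega_{(1,1)}\bigr).
\]
This holds throughout the orbit, and $\mu>0$. So at least two of the three classes modulo $2$ have $\omega_u\neq0$. Make the third class horizontal.
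\end{proof}

\section{Painlev\'e VI orbits and the curves in $\M_{0,5}$}\label{sec:ex}

\subsection{A construction}
Fix real numbers $\omega_1,\omega_2,\omega_3$. Let $\mathcal O\subset\R^3$ be a finite orbit of the three involutions
\[
\sigma_i:x_i\longmapsto\omega_i-x_i-x_jx_k,\qquad\{i,j,k\}=\{1,2,3\}.
\]
It lies on a surface $x_1x_2x_3+\sum x_i^2-\sum\omega_ix_i+\omega_4=0$. Such orbits encode algebraic solutions of Painlev\'e~VI and were classified in \cite{LT}.

Choose three real points $p_1,p_2,p_3\in\PP^1$. For each $x\in\mathcal O$, take an upper and a lower half-plane. Glue the upper half-plane of $x$ to the lower half-plane of $\sigma_ix$ along the side opposite to $p_i$. This gives a covering $h:X\to\PP^1$, in which each point over $p_i$ carries a label $x_i$.

\begin{proposition}\label{prop:PVI}
Suppose that $X$ is connected and that at most one coordinate vanishes identically on $\mathcal O$. Suppose also that every label is either $2$, or $2\cos(\pi/m)$ with $m\ge2$ the ramification index of its point. Let $P_t$ consist of $h^{-1}(t)$ and the points labeled $2$. Then the pointed curves $(X,P_t)$ sweep out a WP curve.
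\end{proposition}

\begin{proof}
Pull back the pillowcase made of two unit squares, with corners $p_1,p_2,p_3,t$. The weights are the labels over the $p_i$, and they equal $2$ over $t$.

In any rational direction, the two saddle connections of the pillowcase join $t$ to $p_1$ and $p_2$ to $p_3$, after renumbering. Since $h$ is unramified over $t$, the preimage of the second is isotopic to the connected graph $h^{-1}[p_2,p_3]$. Each face of this graph surrounds one point over $p_1$, with some label $x$. The opposite face surrounds a star whose center has weight $x$ and whose tips have weight $2$. All these graphs meet $\Sigma$, so the surface is balanced.

Put $\rho_x=1+xz+z^2$. On a star we have $A^\pm=B^\pm$ and
\[
1+A^+B^-=1+\frac{z(2+xz)(x+2z)}{(1-z^2)^2}=\frac{\rho_x^2}{(1-z^2)^2}.
\]
So \eqref{eq:edge} holds there with $\gamma=\rho_x/(1-z^2)$.

Now take an edge over $[p_2,p_3]$, with end labels $a,b$ and adjacent face labels $x,x'$. Then
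\[
x+x'=\omega_1-ab,\qquad xx'=a^2+b^2-\omega_2a-\omega_3b+\omega_4 .
\]
Along the face labeled $x$, the weights $s_j$ satisfy $s_{j+1}+xs_j+s_{j-1}=\omega_2$ and $\omega_3$ alternately. At the midpoint of the edge this gives
\begin{align*}
\rho_xA^+=\rho_{x'}B^+&=z^{1/2}\Bigl(b-az+\frac{\omega_2z+\omega_3z^2}{1-z^2}\Bigr),\\
\rho_xA^-=\rho_{x'}B^-&=z^{1/2}\Bigl(a-bz+\frac{\omega_3z+\omega_2z^2}{1-z^2}\Bigr).
\end{align*}
Expanding, we find that $\rho_x\rho_{x'}(1+A^+B^-)$ equals
\[
\Delta=(1+z^2)^2+\omega_1z(1+z^2)+\omega_4z^2+\frac{z^3(\omega_2+\omega_3z)(\omega_3+\omega_2z)}{(1-z^2)^2},
\]
which does not depend on the edge. Hence \eqref{eq:edge} holds with $\gamma=\sqrt\Delta/\rho_x$, and \eqref{eq:cyl} holds with $f=\Delta/(1-z^2)^2$. Theorem~\ref{thm:B} applies.
\end{proof}

The following orbits satisfy the hypotheses. The last is that of Boalch's Klein solution \cite{Boa}.
\[
\begin{array}{c|c|c|c}
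(\omega_1,\omega_2,\omega_3)&\mathcal O&\text{ramification}&(g,n)\\ \hline
(2,2,2)&(1,0,0),(1,2,0),(1,0,2)&(3),(2,1),(2,1)&(0,5)\\
(4,4,4)&(1,1,1),(2,1,1),(1,2,1),(1,1,2)&(3,1)\text{ thrice}&(0,7)\\
(1,1,1)&\{0,1\}^3\setminus\{(1,1,1)\}&(3,2,2)\text{ thrice}&(0,7)
\end{array}
\]
In the first row, $h(u)=u^3-3u$.

None of these curves is an orbifold locus. On an orbifold locus, both $q$ and the weights are pulled back from a pillowcase or a torus. So parallel saddle connections at a given zero have the same length and end at points of the same weight. In each of the three examples this fails at a simple zero of some graph $h^{-1}[p_j,p_k]$.

\subsection{Five marked points}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The fifteen fixed curves are totally geodesic, being fixed loci of isometries. The first row of the table gives one curve for each pair of labels placed at $\pm2$, because the triples $(u_1,u_2,u_3)$ form an irreducible conic. These ten curves are distinct, since the tiling determines the partition of $P$ into fibers of $h$. Conversely, let $S$ be as in Theorem~\ref{thm:B}, of type $(0,5)$.

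\emph{Four poles.}
Here $S$ is a pillowcase $\C/(\pm1\ltimes\Lambda)$ with a marked regular point $p$. Equal heights in two basis directions force $4p\in\Lambda$. Translation by $2p$ then fixes $p$ and exchanges the corners in pairs. So $S$ generates one of the fifteen curves.

\emph{Five poles and a simple zero.}
There are two possible horizontal diagrams.

In the first, three legs join the zero to poles, and there is one cylinder. Both sides of a leg belong to one face, so \eqref{eq:edge} gives $A^\pm=B^\pm$ on it. This forces the other two legs to have equal length. If $b$ is the common length, then $\nu=6b$ and $\mu=1/b^2$.

In the second, the zero carries a loop of length $a$ and a leg of length $b$. There are two cylinders, of circumferences $a$ and $a+2b$, each capped by a segment joining two poles. By \eqref{eq:mu}, $\mu=4/a^2=16/(a+2b)^2$. So $a=2b$, and again $\nu=6b$ and $\mu=1/b^2$.

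Thus $b$ is the same throughout the orbit, and Lemma~\ref{lem:mu} gives $b=1$. Up to relabeling and horizontal shears, each diagram now determines a single surface, because half twists around a capping segment only exchange labels. Both diagrams occur in the orbit given by $u^3-3u$. Hence $S$ generates one of the ten curves.
\end{proof}

\section{The degree bound and effective finiteness}\label{sec:deg}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $S$ generate $\mathcal C$ as in Theorem~\ref{thm:B}, and let $\nu$ be its number of squares.

\emph{Bounding the number of squares.}
Let $e(v)\pi$ be the cone angle at a vertex $v$. Put $\kappa(v)=1$ on $P$ and $\kappa(v)=1-2/e(v)$ elsewhere. Then $\kappa\ge s/3$, with equality only for $s\in\{0,1\}$. By Gauss--Bonnet and \eqref{eq:mu},
\begin{equation}\label{eq:GB}
\chi=\frac12\sum_ve(v)\kappa(v)\ge\frac16\sum_iL_i(\bar s_{F_i}+\bar s_{\bar F_i})\ge\frac{\nu\sqrt\mu}3,
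\end{equation}
where $F_i,\bar F_i$ are the faces of the $i$th cylinder. Lemma~\ref{lem:mu} gives $\nu\le3\sqrt2\,\chi$.

\emph{Bounding the degree.}
Count the horizontal and vertical edges of closed edge paths modulo $2$. This defines a lattice $2\Z^2\subset\Lambda\subset\Z^2$. The developing map descends to a covering
\[
h:X\longrightarrow\C/(\pm1\ltimes\Lambda)\simeq\PP^1,\qquad \deg h=\frac{2\nu}{[\Z^2:\Lambda]}.
\]
It sends all vertices and all ramification points to the four corners. If $\Lambda\ne\Z^2$, then $\deg h\le\nu<6\chi$.

Suppose that $\Lambda=\Z^2$. By \eqref{eq:edge}, the class of $\gamma_F^2$ modulo squares in $K(z)$ is the same for all faces of one component of the horizontal critical graph. By \eqref{eq:cyl}, crossing a cylinder multiplies this class by $f$. Some closed path crosses an odd number of cylinders, so $f$ is a square. The same holds in every direction. Lemma~\ref{lem:mu} and \eqref{eq:GB} now give $\nu\le3\chi$, that is, $\deg h\le6\chi$.

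In the case of equality, all weights lie in $\{0,1\}$ and $\mu=1$. So every vertex is an unmarked simple zero. Then $n=0$, and $h$ is an orbifold covering of signature $(0;2,2,2,3)$.

\emph{Sharpness.}
Take the ribbon graph of the tetrahedron with unit edges, and join its four faces in pairs by cylinders of three unit squares. We obtain a genus-two surface $S_2$ all of whose vertices are simple zeros. It has a closed horizontal path of length three, and a closed path with exactly one vertical edge. So $\Lambda=\Z^2$.

Choose a surjection $H_1(S_2;\Z)\to\Z$ killing these two paths. The associated cyclic cover of degree $g-1$ has genus $g$, generates an orbifold locus, and still has $\Lambda=\Z^2$.

Any covering that defines this curve is a flat map to a pillowcase $\C/(\pm1\ltimes\Lambda')$ sending the zeros to corners. So $\Lambda'$ contains $2\Z^2$ and the translation parts of the flat holonomy. Hence $\Lambda'\supset\Z^2$, and the degree is at least $2\nu=6\chi$. This proves (i).

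\emph{Counting.}
The Veech group of $S$ preserves $\Z^2$. So the area of $\mathcal C$, in curvature $-1$, is $\frac\pi3\,\#(\SL\cdot S)$, and distinct orbits give distinct curves. It therefore suffices to count surfaces.

Choose a spanning tree of the edge graph and a disjoint spanning tree of the dual graph. Gluing the squares along the dual tree gives one of at most $2^{4\nu+1}$ polygons with a horizontal direction. Of its $2\nu+2$ sides, all but $4g$ are paired without crossings. So there are at most $4^{2\nu+2}(4g)^{2g}$ side pairings, and at most $(\nu+2)^n$ choices of marked points. Summing over $\nu\le3\sqrt2\,\chi$ gives the bound $(C\chi)^\chi$.

For $n=0$, put $k=g-1$. Every unramified cover of $S_2$ of degree $k$ generates an orbifold locus. The number of subgroups of index $k$ in $\pi_1S_2$ is asymptotic to $2k(k!)^2$ \cite{MP}. A given tiled surface arises from at most $12k$ of them, since a based covering is determined by one horizontal half-edge. As $(k!)^2\ge(\chi/2e)^\chi$, this proves (ii).
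\end{proof}

\end{document}
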